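\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\trace}{trace}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Absence of cancellations and a Weyl law for the real zeros\\ and poles of Kac-Baker zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}:
{\small We count the real zeros and poles of the Ruelle zeta function $\zeta_R(\beta)$ of the Kac-Baker spin chain with interaction $\sum_{l=1}^mJ_le^{-\gamma_lr}$. This function is an alternating product of Fredholm determinants. Hilgert and Mayer obtained infinitely many real zeros and poles for $e^{-\gamma_l}<\frac12$, provided the determinants do not cancel. We prove that for every interaction, and all but countably many rescalings of its range, no cancellation occurs anywhere in the complex plane and all zeros and poles are simple. The numbers of zeros and of poles in $[0,T]$ are then both $CT^m+O(T^{m-1})$ with an explicit constant $C$. For $m=1$ this holds without exceptions. On the negative axis we find a lower bound of order $T^m$, and an asymptotic formula in an explicit range of parameters. Finally, for all parameters without any genericity assumption, $\zeta_R$ has infinitely many positive zeros and poles.}

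\section{Introduction}

For one-dimensional spin systems with exponentially decaying interactions, the transfer operator method writes the dynamical zeta function as a quotient of Fredholm determinants. Each of its zeros and poles is thereby attached to an eigenvalue. The converse is a different matter. Numerator and denominator may have common zeros, and as long as this is not excluded, information on the spectrum need not say anything about the zeta function.

The Kac-Baker model (see \cite{Ka59}, \cite{Ba61}) shows this difficulty very clearly. It is an Ising chain in which spins at distance $r$ are coupled with strength $\sum_{l=1}^mJ_l\lambda_l^r$, where $\lambda_l=e^{-\gamma_l}$. J.~Hilgert and D.~Mayer proved in \cite{HM02} that its Ruelle operator $\cL_\beta$ has real spectrum for real inverse temperature $\beta$. Extending a result of B.~Moritz for $m=1$ (see \cite{Mo89}), they determined the behavior of any fixed number of leading eigenvalues as $\beta\to\pm\infty$ when all $\lambda_l<\frac12$. They concluded that in this range the zeta function $\zeta_R(\beta)$ has infinitely many real zeros and poles for generic $\lambda$, meaning those $\lambda$ for which cancellations do not occur, and they asked how these points are distributed. That cancellations are in fact generically absent is proved neither there nor in their paper \cite{HM04} on the case $m=1$. The later work \cite{HR} of Hilgert and F.~Rilke extends the meromorphic continuation to other spin chains. We know of no subsequent result on the real zeros.

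In the present paper we settle the problem of cancellations for generic parameters, in the whole range $0<\lambda_l<1$. The problem is delicate because on the positive axis the zeros of numerator and denominator are exponentially close to each other. Nevertheless, given any $\gamma_1<\dots<\gamma_m$ and any $J_l>0$, the model with decay rates $t\gamma_l$ has no cancellation in the entire $\beta$-plane unless $t$ lies in a countable set (Theorem \ref{nocancel}). For such models the number of zeros of $\zeta_R$ in $[0,T]$, and also the number of poles, is
\[
\frac{\nu}{m!\,\gamma_1\cdots\gamma_m}\Big(\sum_{l=1}^m\frac{J_l\lambda_l}{1-\lambda_l}\Big)^mT^m+O(T^{m-1}),
\]
where $\nu$ is the sum of the absolute values of the coefficients of $\prod_l(1-x^{\gamma_l})$ (Theorem \ref{weyl}). For $m=1$ we prove this formula for every decay rate (Theorem \ref{one}). For arbitrary $m$ we show that the existence of infinitely many real zeros and poles needs no hypothesis on the parameters at all (Theorem \ref{every}). We do not obtain the counting formula for the exceptional $t$ when $m\ge2$, and on the negative axis we have in general only a lower bound of order $T^m$.

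Some of our tools are known from other contexts. The Fock space realization of $\cL_\beta$ comes from \cite{HM02}, and the composition operators involved are studied in \cite{HR}. The displacement that we apply to it is the polaron transformation of the quantum Rabi model, where it leads to the same Laguerre matrices (see \cite{IGMS}, \cite{BZ}). Potential theory in a complexified parameter was used for generic results on resonances by T.~Christiansen \cite{Ch} and by O.~Bandtlow and F.~Naud \cite{BN}. Analytic families of divisors of finite order are treated by T.~Ueda \cite{Ue}. Generic simplicity of the resonances of smooth expanding maps was recently proved by M.~J\'ez\'equel \cite{Je}. There infinitely many independent perturbations are available, whereas we vary a single parameter.

The paper is arranged as follows. In Section \ref{S2} we factorize the Fredholm determinants. In Section \ref{S3} we extend the eigenvalue asymptotics of \cite{HM02} to all decay rates and to a number of eigenvalues of order $|\beta|^m$. Section \ref{S4} shows that certain finite Laguerre matrices have simple spectrum, and from this we deduce the absence of cancellations in Section \ref{S5}. Section \ref{S6} contains the results on the real zeros and poles.

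\section{The Ruelle operator in Fock space}\label{S2}

Fix $J_l>0$ and $\lambda_l=e^{-\gamma_l}\in\,]0,1[$. After merging terms with equal decay rates we may assume $\gamma_1<\dots<\gamma_m$. The partition functions and the zeta function are
\[
Z_n(\beta)=\sum_{\xi}\exp\Big(\beta\sum_{i=0}^{n-1}\sum_{r\ge1}\xi_i\xi_{i+r}\sum_lJ_l\lambda_l^r\Big),\qquad
\zeta_R(z,\beta)=\exp\sum_{n\ge1}\frac{z^n}nZ_n(\beta),
\]
where $\xi$ runs over the $n$-periodic sequences of signs. Products and quotients of vectors are taken componentwise, and a dot denotes the bilinear scalar product. The Ruelle operator
\[
\cL_\beta F(w)=e^{\beta J\cdot w}F(\lambda w+\lambda)+e^{-\beta J\cdot w}F(\lambda w-\lambda)
\]
is nuclear on a space of functions holomorphic in a polydisc, it is entire in $\beta$, and
\[
\zeta_R(z,\beta)=\prod_{\epsilon\in\{0,1\}^m}\det(1-z\lambda^\epsilon\cL_\beta)^{(-1)^{|\epsilon|+1}}
\]
(see \cite[\S2]{HM02}). We collect identical factors by writing $\prod_l(1-x^{\gamma_l})=\sum_{\theta\in\Theta}n_\theta x^\theta$ with integers $n_\theta\neq0$. Then
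\begin{equation}\label{zeta}
\zeta_R(\beta):=\zeta_R(1,\beta)=\prod_{\theta\in\Theta}\det(1-e^{-\theta}\cL_\beta)^{-n_\theta}.
\end{equation}
Note that $\sum n_\theta=0$, and put $\nu=\sum|n_\theta|$. Thus $\nu=2^m$ if the numbers $\gamma\cdot\epsilon$ are distinct. We also put $\Gamma=\{\gamma\cdot\alpha:\alpha\in\N_0^m\}$ and recall that
\begin{equation}\label{lattice}
\#\{\alpha\in\N_0^m:\gamma\cdot\alpha\le x\}=V(x)+O(x^{m-1}),\qquad V(x):=\frac{x^m}{m!\,\gamma_1\cdots\gamma_m}.
\end{equation}

Let $\mathcal F$ be the Fock space with orthonormal basis $e_\alpha=w^\alpha/\sqrt{\alpha!}$, $\alpha\in\N_0^m$. Set $N_l=w_l\partial_l$, so that $y^Ne_\alpha=y^\alpha e_\alpha$, and set $M=\lambda^N$ and $PF(w)=F(-w)$. We use the unitary operators $W_pF(w)=e^{p\cdot w-|p|^2/2}F(w-\bar p)$ and the composition operators
\[
\cT(u,v,y)F(w)=e^{u\cdot w}F(yw+v).
\]

\begin{Lemma}\label{svd}
If all $|y_l|<1$, then $\cT(u,v,y)=KW_py^NW_q$ for suitable $p,q\in\C^m$ and a number $K$ with
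\[
\log|K|=\sum_l\frac{|u_l|^2+|v_l|^2+2\Re(\bar y_lu_lv_l)}{2(1-|y_l|^2)}.
\]
If $u=v$ and $y$ are real, then $p=-q=u/(1-y)$ and $K=e^{p\cdot u}$.
\end{Lemma}

\begin{proof}
One has $KW_py^NW_q=\cT(p+yq,-y\bar p-\bar q,y)$ for $K=\exp(\frac12|p|^2+\frac12|q|^2+q\cdot y\bar p)$. Take $p_l=(u_l+y_l\bar v_l)/(1-|y_l|^2)$ and $q_l=-(\bar v_l+\bar y_lu_l)/(1-|y_l|^2)$. This gives the required arguments $u,v$, and $\log|K|=\frac12\Re(\bar p\cdot u-q\cdot v)$.
\end{proof}

Hence $\cT(u,v,y)$ has the singular values $|Ky^\alpha|$ and is a holomorphic family of trace class operators. Its trace is $\prod_l(1-y_l)^{-1}e^{u_lv_l/(1-y_l)}$, which is the fixed point formula also valid on the polydisc (see \cite{HM02}, \cite{HR}). Rescaling the variables turns $\cL_\beta$ into $\cT+P\cT P$, where $\cT=\cT(u,u,\lambda)$ and $u_l^2=\beta J_l\lambda_l$. Comparing traces of powers, we see that the nonzero eigenvalues of $\cL_\beta$ of parity $\sigma=\pm1$ are those of
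\[
L_\sigma=(1+\sigma P)^{1/2}\,\cT\,(1+\sigma P)^{1/2}
\]
on $\mathcal F$. So $\det(1-z\cL_\beta)=d_+d_-$ with $d_\sigma(z,\beta):=\det(1-zL_\sigma)$. Being even in each $u_l$, the function $d_\sigma$ is holomorphic in $z$, $\beta$ and $\gamma$ for $\Re\gamma_l>0$.

To treat both half-axes together we write $\beta=\eta b$ with $\eta=\pm1$ and define
\begin{equation}\label{const}
c=c_\eta=\sum_l\frac{J_l\lambda_l}{1-\eta\lambda_l},\qquad
\kappa_l=\frac{J_l\lambda_l}{(1-\eta\lambda_l)^2},\qquad
h=h_\eta=\gamma\cdot\kappa,\qquad g_l=\sqrt{\kappa_lb}.
\end{equation}
Since $\gamma_l>1-\lambda_l$, we always have $c_+<h_+$. Put $S=1$ for $\eta=1$ and $S=\sigma P$ for $\eta=-1$, and introduce the diagonal operators
\[
A=ze^{cb}SM,\qquad f=A(1-A)^{-1}.
\]
Finally let $R=e^{-2g\cdot g}\cT(2g,2g,-1)$. For real $g$ this is the unitary involution $W_{2g}P$. For complex $g$ we regard it as the symmetric matrix
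\begin{equation}\label{Rmat}
R_{\alpha\alpha'}=e^{-2g\cdot g}\prod_lr_{\alpha_l\alpha_l'}(2g_l),\qquad
r_{kk'}(x)=\sum_{j=0}^{\min(k,k')}\frac{(-1)^j\sqrt{k!\,k'!}\;x^{k+k'-2j}}{j!\,(k-j)!\,(k'-j)!}.
\end{equation}
For $x,y\in\,]0,1[^m$ one has $x^{N/2}Ry^{N/2}=e^{-2g\cdot g}\cT(2g\sqrt x,2g\sqrt y,-\sqrt{xy})$. Lemma \ref{svd} therefore gives the trace norm
\begin{equation}\label{norm}
\|x^{N/2}Ry^{N/2}\|_1=\prod_l\frac1{1-\sqrt{x_ly_l}}
\exp\frac{-2(1-x_l)(1-y_l)\Re g_l^2+2(x_l+y_l)(|g_l|^2-\Re g_l^2)}{1-x_ly_l}.
\end{equation}
The Hilbert-Schmidt norm for real $g$, continued analytically, gives
\begin{equation}\label{HS}
\sum_{\alpha,\alpha'}R_{\alpha\alpha'}^2x^\alpha y^{\alpha'}=\prod_l\frac1{1-x_ly_l}\exp\Big(-4g_l^2\frac{(1-x_l)(1-y_l)}{1-x_ly_l}\Big).
\end{equation}

\begin{Prop}\label{factor}
For $b>0$ and real decay rates, $zL_\sigma$ is unitarily equivalent to $(1+\sigma R)^{1/2}A(1+\sigma R)^{1/2}$. For all complex $z,b,\gamma$ with $\Re\gamma_l>0$ such that $1-A$ is invertible,
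\begin{equation}\label{fac}
d_\sigma(z,\eta b)=\det(1-A)\det(1-\sigma X),\qquad X:=f^{1/2}Rf^{1/2},
\end{equation}
where $f^{1/2}$ is any diagonal square root.
\end{Prop}

\begin{proof}
Let $u=\sqrt{bJ\lambda}$. If $\eta=-1$, replace $\cT$ by $\sigma P\cT$, which does not change $L_\sigma$, and observe that $i^NP\cT(iu,iu,\lambda)i^{-N}=\cT(u,u,-\lambda)$. In both cases Lemma \ref{svd} gives $\cT(u,u,\eta\lambda)=e^{cb}W_g(\eta\lambda)^NW_{-g}$. Conjugation by $PW_{-g}$ sends $P$ to $R$, and the first claim follows. It implies
\[
d_\sigma(z,\eta b)=\det\big(1-A-\sigma ze^{cb}SM^{1/2}RM^{1/2}\big).
\]
This identity extends analytically to complex parameters. Factoring out $1-A$ and permuting diagonal factors cyclically, we get (\ref{fac}).
\end{proof}

We record two facts for later use. If an entry of $A$ is $A_\alpha=\pm e^\omega$, and $\omega$ has distance at least $\rho\in\,]0,1]$ from $i\pi\Z$, then
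\begin{equation}\label{fbound}
|f_\alpha|\le C\rho^{-1}\min(1,|A_\alpha|)\le C\rho^{-1}|A_\alpha|^s\qquad(0\le s\le1).
\end{equation}
Next let $\Pi$ project onto finitely many $e_\alpha$ on which $A=e^\omega$, where $\omega=cb+\mathrm{const}$. Put $f'=(1-\Pi)f$ and $X'=f'^{1/2}Rf'^{1/2}$. Wherever $f'$ is finite and $\|X'\|<1$, Schur's formula shows that $d_\sigma$ has the same zeros, with multiplicities, as the determinant of the finite matrix
\begin{equation}\label{schur}
e^{-\omega}-1-\sigma\Pi R\Pi-\Pi Rf'^{1/2}(1-\sigma X')^{-1}f'^{1/2}R\Pi.
\end{equation}

\section{The eigenvalues of the Ruelle operator for large $|\beta|$}\label{S3}

In this section the decay rates are real. The function
\[
I(s)=2\sum_l\kappa_l\tanh\frac{s\gamma_l}2-cs
\]
is strictly concave for $s>0$, with $I(0)=0$ and $I'(0)=h-c$. For fixed $s>0$, formula (\ref{norm}) yields
\begin{equation}\label{basic}
\big\||A|^{s/2}R|A|^{s/2}\big\|_1\le C|z|^se^{-I(s)\Re b}\qquad(\Re b\ge1,\ |\Im b|\le1).
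\end{equation}

\begin{Lemma}\label{flow}
Let $z$ be real, and for $b>0$ let $n(b)$ be the number of eigenvalues of $zL_\sigma$ larger than $1$.
\begin{enumerate}
\item[(i)] If $\|X\|<1$, then $n(b)$ is the number of entries of $A$ larger than $1$.
\item[(ii)] The function $b\mapsto d_\sigma(z,\eta b)$ has at least $|n(b_2)-n(b_1)|$ zeros in $[b_1,b_2]$, counted with multiplicity.
\end{enumerate}
\end{Lemma}

\begin{proof}
The self-adjoint operators $A_\tau=(1+\tau\sigma R)^{1/2}A(1+\tau\sigma R)^{1/2}$, $0\le\tau\le1$, satisfy $\det(1-A_\tau)=\det(1-A)\det(1-\tau\sigma X)\ne0$. So no eigenvalue crosses $1$, which proves (i). Near any point, $n(b)$ varies by at most the dimension of $\ker(1-zL_\sigma)$ at that point. This dimension is at most the order of the zero of $d_\sigma$, which proves (ii).
\end{proof}

The next theorem removes the restriction $\lambda_l<\frac12$ from \cite[Theorem 6.2]{HM02}, and covers a number of eigenvalues of order $|\beta|^m$. For $\eta=-1$ the exponent $c_-$ is the one found in the proof given there.

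\begin{Thm}\label{asym}
For $0<h'<h$ there is $\delta>0$ with the following property. Arrange the positive eigenvalues of parity $\sigma$ of $\cL_{\eta b}$, and the positive ones among the numbers $S_\alpha\lambda^\alpha e^{cb}$, by decreasing modulus. As $b\to\infty$, corresponding terms have ratio $1+O(e^{-\delta b})$, uniformly for $\gamma\cdot\alpha\le h'b$. The same holds for the negative terms.
\end{Thm}

\begin{proof}
Choose $s\in\,]0,1]$ with $3\delta:=I(s)+(c-h')s>0$. Let $z=\pm e^{E-cb}$, where the real number $E\le h'b+1$ has distance at least $e^{-2\delta b}$ from $\Gamma$. By (\ref{fbound}) and (\ref{basic}) we have $\|X\|=O(e^{-\delta b})$. By Lemma \ref{flow}(i), the two lists then have equally many terms of modulus larger than $e^{cb-E}$. Every $\gamma\cdot\alpha\le h'b$ has such numbers $E$ on both sides within distance $O(b^me^{-2\delta b})$, and the claim follows.
\end{proof}

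Fix $B\ge m+1$. A \emph{cell} is a connected component of the union of the discs $\{b\in\C:|cb-E|<(1+E)^{-B}\}$, $E\in\Gamma$. By (\ref{lattice}), a cell $U$ containing a large real number $b_0$ has diameter $O(b_0^{m-1-B})$. It is simply connected. On $\partial U$, and at the real points near $b_0$ outside all cells, $cb$ has distance at least $C^{-1}b_0^{-B}$ from $\Gamma+i\pi\Z$.

\begin{Prop}\label{cells}
Assume $c<h$ and let $\theta\in\Theta$. All large real zeros of $b\mapsto d_\sigma(e^{-\theta},\eta b)$ lie in cells. Every sufficiently distant cell $U$ contains exactly
\[
\#\{\alpha:\ S_\alpha=1,\ \theta+\gamma\cdot\alpha\in cU\}
\]
zeros, and all of them are real.
\end{Prop}

\begin{proof}
There is $s\in\,]0,1]$ with $I(s)>0$. By (\ref{fbound}) and (\ref{basic}), $\|X\|_1$ is exponentially small on $\partial U$ and on the real axis outside the cells. So (\ref{fac}) gives the first claim, and Rouch\'e's theorem gives the number of zeros in $U$. Lemma \ref{flow}, applied to the two real boundary points of $U$, produces at least that many real zeros.
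\end{proof}

\section{The spectrum of some Laguerre matrices}\label{S4}

Several zeros in one cell are split, to first order, by a finite block of $R$. Fix $E\ge\gamma_1$ and a subgroup $\Lambda$ of $\{k\in\Z^m:\gamma\cdot k=0\}$. Let $H$ be the matrix, indexed by the $\alpha$ with $\gamma\cdot\alpha\le E$, given by
\[
H_{\alpha\alpha'}=\prod_lr_{\alpha_l\alpha_l'}(x_l)\quad\text{if }\alpha-\alpha'\in\Lambda,\qquad H_{\alpha\alpha'}=0\quad\text{otherwise}.
\]
It depends only on $x_1,\dots,x_n$, where $n$ is the largest index with $\gamma_n\le E$. We substitute $x_l=y_2\cdots y_l$ for $2\le l\le n$. Let $\cO_j=\C(x_1)[[y_2,\dots,y_j]]$ be the ring of formal power series whose coefficients are rational functions of $x_1$. Empty products are $1$.

\begin{Lemma}\label{formal}
The matrix $H^2$ is diagonalizable over $\cO_n$. Its eigenvalues are units, and the difference of any two of them is $(y_2\cdots y_j)^2$ times a unit, for some $j\in\{1,\dots,n\}$.
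\end{Lemma}

\begin{proof}
We use the block diagonalization of degenerate perturbation theory, one variable at a time. We let $\alpha$ run over all of $\N_0^n$. This is harmless, since every operator below commutes with $\gamma\cdot N$.

Fix $j$ and put $u_l=y_{j+1}\cdots y_l$ for $j<l\le n$. By a \emph{$j$-series} we mean a formal series $Y=\sum_pu^pY_p$ of operators in the variables $w_j,\dots,w_n$ with the following two properties. It commutes with $\sum_{l\ge j}\gamma_lN_l$. Moreover, the matrix entries $Y_p^{kk'}$ with respect to $w_j$ are polynomials over $\cO_j$ in the $w_l,\partial_l$ with $l>j$, of degree at most $p_l$ in the pair $(w_l,\partial_l)$. The $j$-series form an algebra. The term $Y_0$ is diagonal, with entries $a_k\in\cO_j$.

Suppose that all $a_k-a_{k'}$ with $k\ne k'$ are units. Conjugation by $1+u^pG$, where $G^{kk'}=Y_p^{kk'}/(a_k-a_{k'})$ and $G^{kk}=0$, removes the off-diagonal part of $Y_p$ and otherwise changes only terms of higher order. Hence $Y$ is conjugate to a $j$-series $\bigoplus_kY^{(k)}$. Each block commutes with $\sum_{l>j}\gamma_lN_l$. As the $\gamma_l$ are positive and distinct, the only monomials of degree at most two with this property are $1$ and the $N_l$. Therefore
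\begin{equation}\label{block}
Y^{(k)}=\tilde a_k+\sum_{l>j}\omega_{kl}u_l^2N_l+\sum_{|p|\ge3}u^pY^{(k)}_p,
\end{equation}
with scalars $\tilde a_k=a_k+O(u)$ and $\omega_{kl}\in\cO_j$. Call $Y$ \emph{good} if the $\omega_{kl}$ are units as well.

If $Y$ is good and $j<n$, then $(Y^{(k)}-\tilde a_k)/y_{j+1}^2$ is a $(j+1)$-series. Modulo $y_{j+1}$ it equals the diagonal operator
\[
\omega_{k,j+1}N_{j+1}+\sum_{l>j+1}\omega_{kl}\,(y_{j+2}\cdots y_l)^2N_l.
\]
So its diagonal differences are units, its block diagonalization is trivial modulo $y_{j+1}$, and it is good again. By induction a good $1$-series is diagonalizable over $\cO_n$, with eigenvalues labelled by $\alpha$. Two eigenvalues whose labels first differ at the place $j$ differ by $(y_2\cdots y_j)^2$ times a unit.

It remains to show that $H^2$ is a good $1$-series with $a_k\ne0$. The matrix $(r_{kk'}(x_l))$ represents $(-1)^{N_l}e^{-x_lw_l}e^{x_l\partial_l}$. Hence $H$ is $(-1)^{N_2+\dots+N_n}$ times a $1$-series, and $H^2$ is a $1$-series. Write $r_{kk'}=r_{kk'}(x_1)$. The $a_k=r_{kk}^2$ are nonzero polynomials of different degrees $4k$.

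To compute $\omega_{kl}$, set all $x_{l'}$ with $l'\ne1,l$ equal to zero. By (\ref{Rmat}),
\[
r_{ii}(x_l)=(-1)^i(1-ix_l^2)+O(x_l^4),\qquad r_{i,i+1}(x_l)^2=(i+1)x_l^2+O(x_l^4)\qquad(i\in\N_0).
\]
Apply second order perturbation theory to the eigenvalue of $H$ with $(\alpha_1,\alpha_l)=(k,i)$. The only states coupled to it in first order are $(k\pm d,i\mp1)$, and they occur only if $\gamma_l=d\gamma_1$ for an integer $d$ and this relation belongs to $\Lambda$. If they do not occur, we get $\omega_{kl}=-2r_{kk}^2$. If they do, then $d\ge2$, and the coefficient of $ix_l^2$ is given by
\[
\frac{\omega_{kl}}{2r_{kk}}=-r_{kk}+\frac{r_{k,k+d}^2}{r_{kk}+r_{k+d,k+d}}+\frac{r_{k,k-d}^2}{r_{kk}+r_{k-d,k-d}},
\]
the last term being absent for $k<d$. As $x_1\to\infty$ we have $\sqrt{k!\,k'!}\,r_{kk'}=x_1^{k+k'}(1-kk'x_1^{-2}+O(x_1^{-4}))$. The right hand side is therefore $r_{kk}(d^2x_1^{-2}+O(x_1^{-4}))$. In both cases $\omega_{kl}\ne0$, so it is a unit of the field $\cO_1$.
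\end{proof}

\begin{Prop}\label{gap}
There is $C$ such that for complex $x_1,y_l$ with $|x_1|\ge C$ and $0<|y_l|\le|x_1|^{-C}$ the following holds. The eigenvalues of $H$ are simple, its spectral projections have norm at most $|x_1|^C$, and its eigenvalues $\mu\neq\mu'$ satisfy
\[
|\mu|\ge|x_1|^{-C},\qquad|\mu\pm\mu'|\ge|x_1|^{-C}|y_2\cdots y_n|^2.
\]
\end{Prop}

\begin{proof}
A rational function of $(x_1,y)$ that lies in $\cO_n$ has a denominator which does not vanish identically at $y=0$. It is thus bounded by a power of $|x_1|$ in a region of the stated form. In particular the discriminant of $H^2$, a monomial in $y$ times a unit, does not vanish there. Consider the following finite families: the numbers $\mu^{-2}$, the numbers $(y_2\cdots y_n)^2/(\mu^2-\mu'^2)$, and the values of one fixed matrix entry of the spectral projections. By Lemma \ref{formal} their members lie in $\cO_n$. Their elementary symmetric functions are symmetric in the eigenvalues of $H^2$, hence rational in $(x_1,y)$, hence bounded by a power of $|x_1|$. The members themselves then obey such a bound too. So does $\|H\|$, and the proposition follows.
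\end{proof}

\section{The absence of cancellations}\label{S5}

We call a Kac-Baker model \emph{nondegenerate} if the entire function $\prod_{\theta\in\Theta}\det(1-e^{-\theta}\cL_\beta)$ of $\beta$ has only simple zeros. In that case no two factors in (\ref{zeta}) have a common zero, and $\zeta_R$ has order exactly $-n_\theta$ at each zero of the factor belonging to $\theta$.

We keep $\gamma$, $J$, $\Gamma$ and $\Theta$ fixed, and in this section we put $\lambda_l=e^{-t\gamma_l}$ with $\Re t>0$. In the variable $v=J_1\lambda_1\beta$ the function to be studied is
\[
\Delta(t,v)=\prod_{\theta\in\Theta}\prod_{\sigma=\pm1}d_\sigma(e^{-t\theta},\beta).
\]

\begin{Lemma}\label{small}
In every half-plane $\Re t\ge\tau>0$ one has $\log|\Delta(t,v)|\le C(1+|v|)^{m+1}$. If $\Re t$ is large, then $|\Delta(t,0)|\ge\frac12$, and $\Delta(t,\cdot)$ has no multiple zero with $|v|\le(\Re t)^{1/(m+2)}$.
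\end{Lemma}

\begin{proof}
We have $u_l^2=vJ_l\lambda_l/(J_1\lambda_1)$. By Lemma \ref{svd} and Weyl's inequality, $|d_\sigma|\le\prod_\alpha(1+2e^{C|v|}|\lambda^\alpha|)$, which gives the growth bound. The bound persists if we regard the $\lambda_l$, the $\lambda_l/\lambda_1$ with $l\ge2$ and the $e^{-t\theta}$ with $\theta>0$ as independent variables of modulus at most $\frac12$. When these all vanish, $\cT$ has rank one and $\Delta$ becomes
\[
\Delta_0(v)=(1-2\cosh v)(1-2\sinh v).
\]
By the Schwarz lemma, $|\Delta-\Delta_0|\le\exp(-\varepsilon\Re t+C(1+|v|)^{m+1})$ for some $\varepsilon>0$ and all large $\Re t$. The function $\Delta_0$ is $2\pi i$-periodic, has simple zeros, and tends to infinity with $|\Re v|$. So $|\Delta_0|+|\Delta_0'|$ has a positive lower bound. The remaining claims follow from $\Delta_0(0)=-1$ and Cauchy's estimate.
\end{proof}

For larger $v$ we choose $\eta$ and use the coordinate $\xi=cb$. As $\Re t\to\infty$, the definitions (\ref{const}) give $\xi=\eta v(1+o(1))$, $g\cdot g=\xi(1+O(|\lambda_1|))$ and $|g_l|^2\asymp|\xi\lambda_l/\lambda_1|$. If $\xi$ has distance at least $\rho\in\,]0,1]$ from $t\Gamma+i\pi\Z$, then (\ref{fbound}) with $s=1$ and (\ref{norm}) with $x_l=y_l=|\lambda_l|$ show that
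\begin{equation}\label{Xt}
\|X\|\le C\rho^{-1}\exp(-\Re\xi+C|\lambda_1\xi|)
\end{equation}
for all $\theta$ and $\sigma$. Where this bound is less than $1$, the function $\Delta$ does not vanish.

\begin{Lemma}\label{simple}
Fix $\eta$, $E\in\Gamma\setminus\{0\}$, $j\in\Z$ and $\Im t$, and put $\xi_0=tE+i\pi j$. If $\Re t$ is large, all zeros of $\Delta(t,\cdot)$ with $|\xi-\xi_0|\le1$ are simple.
\end{Lemma}

\begin{proof}
Write $\xi=\xi_0+\omega$. Let $q$ and $x_l$ be the values of $e^{-2g\cdot g}$ and $2g_l$ at $\xi_0$. Then $|q|\asymp e^{-2E\Re t}$ and $|x_1|^2\asymp|t|$, and the $y_l$ of Section \ref{S4} are exponentially small in $\Re t$. Moreover $|y_2\cdots y_n|^2\ge e^{-E\Re t}$, because $\gamma_n\le E$. We form $H$ with $\Lambda=\{k:\gamma\cdot k=0\}$ if $\eta=1$, and with the subgroup of those $k$ which have even sum if $\eta=-1$. Proposition \ref{gap} applies.

Given $\theta$ and $\sigma$, let $\Pi$ project onto the $e_\alpha$ with $\gamma\cdot\alpha=E-\theta$ and $S_\alpha=(-1)^j$. On these $A=e^\omega$. For the other $\alpha$ we have $|f_\alpha|\le C\min(1,e^{(E-\gamma\cdot\alpha)\Re t})$. Hence
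\[
\Pi+|f'|\le Ce^{\tau(E-\gamma\cdot N)}\qquad\text{with }\tau=\gamma_1^{-1}\log|t|.
\]
Since $e^{-\tau\gamma_l}\le|t|^{-1}$ and $|g|^2=O(|t|)$, formula (\ref{norm}) shows that $X'$, $\Pi Rf'^{1/2}$, $f'^{1/2}R\Pi$ and $\Pi R\Pi$ have norm $O(|t|^C|q|)$ for $|\omega|\le1$. By (\ref{schur}), all zeros therefore lie in a disc $|\omega|=O(|t|^C|q|)$. In that disc, by Cauchy's estimate, the matrix (\ref{schur}) equals
\[
-q\big(\omega/q+\sigma\Pi H\Pi+O(|t|^{C'}e^{-2E\Re t})\big).
\]
Here $\Pi H\Pi$ is one of the diagonal blocks of $H$. In the plane of $\omega/q$, draw discs of radius $e^{-\frac32E\Re t}$ around the points $-\sigma\mu$, where $\mu$ runs over the eigenvalues of this block. Outside these discs the inverse of $\omega/q+\sigma\Pi H\Pi$ has norm $O(|t|^Ce^{\frac32E\Re t})$. So switching on the error term creates no zero there, and by the argument principle each disc contains exactly one zero, provided the discs are disjoint.

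Different pairs $(\theta,\sigma)$ give different blocks, except that for $\eta=1$ the same block occurs with both signs $\sigma$. By Proposition \ref{gap}, the centers of all discs belonging to all pairs have mutual distance at least $|t|^{-C}e^{-E\Re t}$. Hence all these discs are disjoint, which proves the lemma.
\end{proof}

Lemma \ref{simple} is not uniform in $E$ and $j$, and (\ref{Xt}) gives no information near the imaginary axis. We overcome the first difficulty by following a hypothetical curve of multiple zeros, and the second by Harnack's inequality.

\begin{Thm}\label{nocancel}
Let $0<\gamma_1<\dots<\gamma_m$ and $J_1,\dots,J_m>0$ be arbitrary. The model with parameters $(t\gamma,J)$ is nondegenerate for all $t>0$ outside a countable set.
\end{Thm}

\begin{proof}
The analytic set $\{\Delta=\partial_v\Delta=0\}$ is a locally finite union of points and irreducible curves. Let $\cZ$ be the union of those curves on which $t$ is not constant. It suffices to show that $\cZ$ is empty. The projection of $\cZ$ to the $t$-plane is open. We count the points of its fibers $\cZ_t$ with the local degree of the projection, which is at most the order of the zero of $\Delta(t,\cdot)$.

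\emph{Step 1. For each $\delta>0$ there is $t_0$ such that $\cZ_t\subset\{|\Re v|<\delta|v|\}$ whenever $\Re t>t_0$.}
Suppose that $(t_1,v_1)\in\cZ$ with $\Re t_1>t_0$ and $\eta\Re v_1\ge\delta|v_1|$. If $t_0$ is large, the corresponding $\xi_1$ satisfies $\Re\xi_1\ge\delta|\xi_1|/2$, and $|\xi_1|$ is large by Lemma \ref{small}. For $t\in t_1+[0,\infty[$ consider the rectangles
\[
Q_t=\{\xi:\ E_-\Re t<\Re\xi<E_+\Re t,\quad Y_-<\Im\xi<Y_+\},
\]
where $E_-\Re t_1\in[\frac12\Re\xi_1,\frac34\Re\xi_1]$, $E_+\Re t_1\in[2\Re\xi_1,3\Re\xi_1]$ and $1\le\pm(Y_\pm-\Im\xi_1)\le2$. Only $O(|\xi_1|^m)$ elements $E\in\Gamma$ satisfy $E\Re t_1\le4|\xi_1|$. We can therefore choose the four constants so that the $E_\pm\Re t_1$ have distance at least $\rho=C^{-1}|\xi_1|^{-m}$ from $\Gamma\Re t_1$, and the $Y_\pm$ have distance at least $\rho$ from $E\Im t_1+\pi\Z$ for all $E\in\Gamma$ below $E_+$. Then $\partial Q_t$ has distance at least $\rho$ from $t\Gamma+i\pi\Z$ for every $t$ on our half-line.

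On $\overline{Q_t}$ we have $\Re\xi\ge\delta|\xi_1|/4$ and $|\xi|\le C\delta^{-1}\Re\xi$. For large $t_0$ the right hand side of (\ref{Xt}) is thus at most $C|\xi_1|^me^{-\delta|\xi_1|/8}<1$. Hence $\Delta$ has no zeros on $\partial Q_t$. The set of those $t$ on the half-line for which $\cZ_t$ meets $Q_t$ is then open and closed, so it is the whole half-line. But by (\ref{Xt}) every zero in $Q_t$ lies within distance $1$ of a point $tE+i\pi j$, where $E>0$ and $(E,j)$ belongs to a finite set independent of $t$. By Lemma \ref{simple} all these zeros are eventually simple, a contradiction.

\emph{Step 2. For $k\ge m+3$ the sums $p_k(t)=\sum_{v\in\cZ_t}v^{-k}$ are holomorphic outside the discrete set $\mathcal E=\{t:\Delta(t,0)=0\}$.}
By Lemma \ref{small} and Jensen's formula, $\cZ_t$ has $O(r^{m+1})$ points in $|v|\le r$. This holds locally uniformly outside $\mathcal E$, and uniformly for large $\Re t$. So the sums converge locally uniformly and are continuous.

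Let $\varphi(t)$ be a test function whose support avoids $\mathcal E$. The growth bound and the sub-mean value inequality at $v=0$ give $\int_{|v|\le r}\big|\log|\Delta|\big|=O(r^{m+3})$ near this support. By the Poincar\'e-Lelong formula, the part of $\cZ$ over the support with $|v|\le r$ has area $O(r^{m+3})$. Let $\chi$ be a test function equal to $1$ near $0$. Stokes' theorem on $\cZ$ gives
\[
\int_{\cZ}v^{-k}\chi(v/r)\,\bar\partial\varphi\wedge dt=-\int_{\cZ}\varphi\,v^{-k}\,\bar\partial\big(\chi(v/r)\big)\wedge dt=O(r^{m+2-k}).
\]
Letting $r\to\infty$ we obtain $\bar\partial p_k=0$.

\emph{Step 3.} Take $k=4m+4$, and $\delta$ so small that $\Re v^{-k}>0$ for $|\Re v|<\delta|v|$. By Steps 1 and 2, $\Re p_k$ is a nonnegative harmonic function on a half-plane $\Re t>t_0$. Harnack's inequality gives
\[
\Re p_k(t)\ge\frac{\Re p_k(t_0+1)}{t-t_0}\qquad\text{for real }t\ge t_0+1.
\]
On the other hand all points of $\cZ_t$ satisfy $|v|>t^{1/(m+2)}$, so $p_k(t)=O(t^{(m+1-k)/(m+2)})=O(t^{-2})$. Hence $\Re p_k$ vanishes identically. All its terms are positive, so $\cZ_t$ is empty for $\Re t>t_0$. By Step 2 and the identity theorem, $p_k(t)=0$ for all $k\ge m+3$ and all $t\notin\mathcal E$. A nonempty fiber would give poles to the function $\sum_{v\in\cZ_t}(x/v)^{m+3}(1-x/v)^{-1}$ of $x$, whose Taylor coefficients are these $p_k(t)$. Thus $\cZ_t$ is empty for $t\notin\mathcal E$, and so $\cZ$ is empty.
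\end{proof}

\begin{Rem}
For fixed $J$ the degenerate $\gamma$ form an $F_\sigma$-set which meets every ray in a countable set. This set is therefore meager and of measure zero. For almost every $\gamma$ all $n_\theta$ are $\pm1$, so all zeros and poles of $\zeta_R$ are simple. The word ``countable'' in the theorem cannot be replaced by ``finite''. Indeed $\cL_0$ has the eigenvalues $2\lambda^\alpha$ (see \cite[\S6]{HM02}), so the factors for $\theta=0$ and $\theta=\gamma_1$ both vanish at $\beta=0$ whenever $\lambda_1^k=\frac12$ for some $k\ge1$.
\end{Rem}

\section{The real zeros and poles of the Ruelle zeta function}\label{S6}

We return to $\lambda_l=e^{-\gamma_l}$. Let $\mathcal N_\pm(T)$ denote either the number of zeros or the number of poles of $\zeta_R$ between $0$ and $\pm T$, counted with multiplicity. All statements below hold for both.

\begin{Thm}\label{weyl}
For a nondegenerate Kac-Baker model, as $T\to\infty$,
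\begin{equation}\label{weylplus}
\mathcal N_+(T)=\nu V(c_+T)+O(T^{m-1}),
\end{equation}
and
\[
\mathcal N_-(T)\ge\Big(\frac\nu2+o(1)\Big)V\big(\min(c_-,h_-)T\big).
\]
If $c_-<h_-$, for instance if all $\lambda_l\le\frac14$, then $\mathcal N_-(T)=\frac\nu2V(c_-T)+O(T^{m-1})$.
\end{Thm}

\begin{proof}
There is no cancellation in (\ref{zeta}), and the exponents of either sign have absolute values adding up to $\nu/2$. So it suffices to count the zeros of each $\det(1-e^{-\theta}\cL_{\eta b})$. For given $\alpha$, the condition $S_\alpha=1$ holds for both parities $\sigma$ if $\eta=1$, and for exactly one if $\eta=-1$. The two asymptotic formulas now follow from Proposition \ref{cells} and (\ref{lattice}). If $0<h'<\min(c_-,h_-)$ and $T$ is large, Theorem \ref{asym} gives at least $V(h'T)+O(T^{m-1})$ eigenvalues of $\cL_{-T}$ larger than $e^\theta$. Lemma \ref{flow}(ii) then yields the lower bound. Finally, $\lambda_l\le\frac14$ implies $\gamma_l>1+\lambda_l$, and if this holds for all $l$ then $c_-<h_-$.
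\end{proof}

For degenerate models we have to estimate the exponentially small distances between the zeros directly. From now on $\eta=1$ and $b=\beta$. Put
\[
\phi_l(x)=-2\kappa_l\frac{1-x}{1+x},\qquad\psi_l(x)=-4\kappa_l\frac{(1-\lambda_l)(1-x)}{1-\lambda_lx}.
\]
The trace formula for $\cT$ and (\ref{HS}) give
\begin{equation}\label{gen}
\sum_\alpha R_{\alpha\alpha}x^\alpha=\prod_l\frac{e^{\beta\phi_l(x_l)}}{1+x_l},\qquad
\sum_\alpha(RMR)_{\alpha\alpha}x^\alpha=\prod_l\frac{e^{\beta\psi_l(x_l)}}{1-\lambda_lx_l}.
\end{equation}
Let $\phi$ be one of the M\"obius maps $\phi_l,\psi_l$. On a circle $|x|=r<1$ its real part is maximal only at $x=r$, and $(r\partial_r)^2\phi(r)>0$. If $G$ is holomorphic in the unit disc and positive on $]0,1[$, Laplace's method therefore gives the Taylor coefficients
\begin{equation}\label{laplace}
[x^k]\,G(x)e^{\beta\phi(x)}\sim\frac{G(r)\,r^{-k}e^{\beta\phi(r)}}{\sqrt{2\pi\beta\,(r\partial_r)^2\phi(r)}},\qquad\text{where }r\phi'(r)=\frac k\beta,
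\end{equation}
as $\beta\to\infty$, uniformly for $r$ in compact subsets of $]0,1[$.

Two exponents will compete. The function $I(s)=-\sum_l\phi_l(\lambda_l^s)-cs$ attains its maximum $I_*>0$ at a point $s_*>0$. The function
\[
K(s)=-\sum_l\psi_l(\lambda_l^s)-c(s+1)=\sum_l\frac{8\kappa_l}{\coth\frac{s\gamma_l}2+\coth\frac{\gamma_l}2}-c(s+1)
\]
is strictly concave with $K'(0)=4h-c>0$, and attains its maximum $K_*$ at a point $s'>0$. The inequality between the harmonic and arithmetic means gives $K(s)\le I(s)+I(1)$. Hence
\begin{equation}\label{KI}
K_*<2I_*\qquad\text{if }s_*>1.
\end{equation}

\begin{Prop}\label{cone}
For every Kac-Baker model there is a nonempty open cone in $]0,\infty[^m$ with the following property. For each $B\ge m+1$ and all but finitely many lattice points $\alpha^0$ in the cone, the cell $U$ containing $\beta_0=\gamma\cdot\alpha^0/c$ contains a real zero and a real pole of $\zeta_R$.
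\end{Prop}

\begin{proof}
We write $\lesssim$ for inequalities up to a fixed power of $\beta_0$. The operators $A,f,X$ are formed with $z=e^{-\theta}$, and we suppress their dependence on $\theta$. Comparing traces of powers shows that $\prod_\theta\det(1-A)^{n_\theta}=1-e^{c\beta}$. So wherever all $\|X\|<1$, formulas (\ref{zeta}) and (\ref{fac}) give
\[
\zeta_R(\beta)=\frac{e^{\Psi(\beta)}}{(1-e^{c\beta})^2},\qquad\Psi=\sum_\theta n_\theta\sum_{k\ge1}\frac1k\trace X^{2k}.
\]
This holds on $\partial U$. Hence $U$ contains equally many zeros and poles, and they are real by Proposition \ref{cells}. Assume that it contains none. Then $\Psi$ extends holomorphically from $\partial U$ to $U$.

The cone will consist of those $\alpha^0$ for which $\alpha^0/\beta_0$ is close to a vector $a$. If $s_*\le1$ we take $a_l=r\phi_l'(r)$ with $r=\lambda_l^{s_*}$. If $s_*>1$ we take $a_l=r\psi_l'(r)$ with $r=\lambda_l^{s'}$. The equations $I'(s_*)=0$ and $K'(s')=0$ say that $\gamma\cdot a=c$, so the cone is not empty.

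\emph{The case $s_*\le1$.} By (\ref{fbound}) and (\ref{basic}) we have $|\Psi|\lesssim e^{-2I_*\beta_0}$ on $\partial U$, hence in $U$. We contradict this at a point very close to $\beta_0$.

Let $\varepsilon=I_*/(m+2)$. For $j=1,\dots,m+2$ consider the linear span of the $k\in\Z^m$ with $|k|\le C\beta_0$ and $|\gamma\cdot k|\le e^{-j\varepsilon\beta_0}$, where $C$ is large. These spaces decrease, so those for $j$ and $j+1$ agree for some $j\le m+1$. By Cramer's rule, all elements of
\[
\cC=\{E\in\Gamma:|E-c\beta_0|\le e^{-j\varepsilon\beta_0}\}
\]
then satisfy $|E-c\beta_0|\lesssim e^{-(j+1)\varepsilon\beta_0}$. Put $\rho=e^{-(j+1/2)\varepsilon\beta_0}$ and $\beta=\beta_0+\rho/c$. Let $\Pi$ project onto the $e_\alpha$ with $\theta+\gamma\cdot\alpha\in\cC$. At this point $\beta$,
\[
|\rho f+\Pi|\le Ce^{-\varepsilon\beta_0/3}|A|^{s_*},\qquad\|X\|_1\le C\rho^{-1}e^{-I_*\beta_0}\le Ce^{-\varepsilon\beta_0/2}.
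\]
So the series for $\Psi(\beta)$ converges. It agrees with the holomorphic extension, since both are small logarithms of the same number. Using (\ref{basic}) once more, we obtain
\begin{equation}\label{Sigma}
\Sigma:=\sum_\theta n_\theta\trace(\Pi R\Pi)^2=\rho^2\Psi(\beta)+O(e^{-(2I_*+\varepsilon/3)\beta_0})=O(e^{-(2I_*+\varepsilon/3)\beta_0}).
\end{equation}
Write the sum over $\theta$ as a sum over $\epsilon\in\{0,1\}^m$ and shift the indices by $\epsilon$. With entries of negative index set to zero, this gives
\[
\Sigma=\sum_{\gamma\cdot\alpha,\ \gamma\cdot\alpha'\in\cC}e^{-4g\cdot g}\prod_l\big(r_{\alpha_l\alpha_l'}(2g_l)^2-r_{\alpha_l-1,\alpha_l'-1}(2g_l)^2\big).
\]
The recursion for the Laguerre polynomials reads
\[
\sqrt{kk'}\,r_{kk'}=(x^2-k-k'+1)\,r_{k-1,k'-1}-\sqrt{(k-1)(k'-1)}\,r_{k-2,k'-2}\qquad(k,k'\ge1).
\]
By induction it gives $r_{kk'}(x)\ge r_{k-1,k'-1}(x)\ge0$ for $x\ge\sqrt{2(k+k')}$. Hence the terms of $\Sigma$ with $\alpha_l+\alpha_l'\le2\kappa_l\beta$ for all $l$ are nonnegative.

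If instead $\alpha_l+\alpha_l'>2\kappa_l\beta$ for some $l$, apply (\ref{norm}) with $x_l=y_l=e^\tau\lambda_l^{s_*}$ for a small $\tau>0$, and with $x_i=y_i=\lambda_i^{s_*}$ for $i\ne l$. We find
\[
|R_{\alpha-\epsilon,\alpha'-\epsilon}|\le C\exp\big(-\beta(I_*+\tau(\kappa_l-a_l)+O(\tau^2))\big).
\]
Since $a_l=\kappa_l\cosh^{-2}(s_*\gamma_l/2)<\kappa_l$, these terms contribute $O(e^{-(2I_*+\varepsilon')\beta_0})$ altogether, for some $\varepsilon'\in\,]0,\varepsilon/3[$. Finally, by (\ref{gen}) and (\ref{laplace}), the term with $\alpha=\alpha'=\alpha^0$ is positive and comparable to $R_{\alpha^0\alpha^0}^2$. It exceeds $e^{-(2I_*+\varepsilon'/2)\beta_0}$ if the cone is narrow enough. This contradicts (\ref{Sigma}).

\emph{The case $s_*>1$.} Now let $\cC=\Gamma\cap cU$, define $\Pi$ from $\cC$ as before, and put $f'=(1-\Pi)f$ and $X'=f'^{1/2}Rf'^{1/2}$. On $\overline U$ we have $|f'|\lesssim|A|$, and $\Pi\le C|A|^s$ for any fixed $s$. So (\ref{norm}) gives
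\begin{equation}\label{blocks}
\big\||A|^{s_*/2}R\Pi\big\|_1\lesssim e^{-I_*\beta_0},\qquad
\big\||A|^{1/2}R\Pi\big\|_1\lesssim e^{-K_*\beta_0/2},\qquad
\|X'\|_1\lesssim e^{-I(1)\beta_0},
\end{equation}
where $I(1)>0$. Distinguishing the entries with $|A_\alpha|\le e^{-\tau\beta_0}$ from the others, we also get
\[
|f'-A|\lesssim e^{-\tau\beta_0}|A|+e^{(s_*-1)\tau\beta_0}|A|^{s_*}.
\]
Take $\tau>0$ small. By (\ref{KI}) and (\ref{blocks}) there is $\varepsilon>0$ such that, in trace norm,
\begin{equation}\label{replace}
\Pi Rf'R\Pi=\Pi RAR\Pi+O(e^{-(K_*+\varepsilon)\beta_0}).
\end{equation}

Let $\Psi_1$ be formed like $\Psi$, with $X'$ in place of $X$. It is holomorphic on $\overline U$. On $\partial U$ we have $\|f\Pi\|\lesssim1$, and we expand the traces in the blocks of $X$ with respect to $\Pi$. Every term of $\Psi-\Psi_1$ contains at least two blocks other than $X'$. After decreasing $\varepsilon$, (\ref{KI}), (\ref{blocks}) and (\ref{replace}) therefore give
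\[
\Psi-\Psi_1=2\sum_\theta n_\theta\trace(f\Pi RAR\Pi)+O(e^{-(K_*+\varepsilon)\beta_0})\qquad\text{on }\partial U.
\]
The sum over $\theta$ removes the denominators $1-\lambda_lx_l$ in (\ref{gen}). So the main term equals
\[
2e^{c\beta}\sum_{\gamma\cdot\alpha\in\cC}\frac{q_\alpha(\beta)}{e^{\gamma\cdot\alpha-c\beta}-1},\qquad q_\alpha(\beta):=\prod_l\,[x^{\alpha_l}]\,e^{\beta\psi_l(x)}.
\]
The integral of $\Psi-\Psi_1$ over $\partial U$ vanishes. The residue theorem thus yields
\[
\sum_{\gamma\cdot\alpha\in\cC}e^{\gamma\cdot\alpha}\,q_\alpha(\gamma\cdot\alpha/c)=O(e^{-(K_*+\varepsilon)\beta_0}).
\]
All Taylor coefficients of $\psi_l$ except the constant one are positive, so all terms on the left are positive. By (\ref{laplace}) the term with $\alpha=\alpha^0$ exceeds $e^{-(K_*+\varepsilon/2)\beta_0}$ if the cone is narrow enough. This is again a contradiction.
\end{proof}

\begin{Thm}\label{every}
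For every Kac-Baker model there is $C$ with $C^{-1}T\le\mathcal N_+(T)\le CT^m$ for large $T$. If moreover $|\gamma\cdot k|\ge C_1^{-1}|k|^{-C_1}$ for some $C_1$ and all $k\in\Z^m\setminus\{0\}$, then $\mathcal N_+(T)\asymp T^m$.
\end{Thm}

\begin{proof}
The upper bound follows from Proposition \ref{cells}. For the lower bound apply Proposition \ref{cone} to the multiples of one lattice point in the cone. Under the Diophantine condition take $B>m+C_1$. Distinct large lattice points then belong to distinct cells, and the cone contains $\asymp T^m$ lattice points with $\gamma\cdot\alpha^0\le cT$.
\end{proof}

By A.~Baker's lower bound for linear forms in logarithms (see \cite[Theorem 3.1]{Bk}), the Diophantine condition holds whenever the $\lambda_l$ are multiplicatively independent algebraic numbers, for example for $\lambda=(\frac12,\frac13)$. For a single exponential we can locate the zeros precisely enough to dispense with nondegeneracy in (\ref{weylplus}).

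\begin{Thm}\label{one}
Let $m=1$ and $0<\lambda<1$. Then $\det(1-\cL_\beta)$ and $\det(1-\lambda\cL_\beta)$ have only finitely many common positive zeros, and
\[
\mathcal N_+(T)=\frac{2J\lambda}{(1-\lambda)\log(1/\lambda)}\,T+O(1).
\]
\end{Thm}

\begin{proof}
By Proposition \ref{cells} it suffices to prove the first claim. For large $k$, the cell around $\beta_0=k\gamma/c$ contains exactly one zero of each of the four functions $d_\sigma(e^{-\theta},\cdot)$, $\theta\in\{0,\gamma\}$. This zero is real. It is given by the vanishing of the scalar (\ref{schur}), with $\omega=c(\beta-\beta_0)$ and with $\Pi$ the projection onto $e_k$ for $\theta=0$ and onto $e_{k-1}$ for $\theta=\gamma$. In particular $\omega$ is exponentially small. Put $q=\lambda^{s_*}$, $p=\lambda^{s'+1}$ and
\[
u_k=\frac{e^{-I_*\beta_0}}{\sqrt{2\pi k(1-q^2)}},\qquad v_k=\frac{e^{-K_*\beta_0}}{\sqrt{2\pi k(1-p^2)}}.
\]
By (\ref{gen}) and (\ref{laplace}), we have $\Pi R\Pi\sim u_k$ and $\Pi RAR\Pi\sim v_k$ for $\theta=0$. For $\theta=\gamma$ we have $\Pi R\Pi\sim qu_k$ and $\Pi RAR\Pi\sim pv_k$.

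If $s_*\le1$, the last term of (\ref{schur}) is $O(e^{-2I_*\beta_0})$ by (\ref{basic}). The four values of $e^{-\omega}-1$ are then asymptotic to $\pm u_k$ and $\pm qu_k$, so they are distinct.

If $s_*>1$, then by (\ref{blocks}) and (\ref{replace}) these values are $\pm u_k+v_k$ for $\theta=0$ and $\pm qu_k+pv_k$ for $\theta=\gamma$, up to $o(u_k+v_k)$. Infinitely many common zeros would force $(1-p)v_k\sim(1\pm q)u_k$ along a subsequence. This means
\[
I_*=K_*\qquad\text{and}\qquad\frac{1-p}{1+p}=\frac{1\pm q}{1\mp q}.
\]
The second equation is possible only with the lower sign and $p=q$, that is $s_*=s'+1$. The equations $I'(s_*)=K'(s')=0$ then read
\[
\frac{4\kappa q}{(1+q)^2}=\frac c\gamma=\frac{4\kappa(1-\lambda)^2q}{\lambda(1-q)^2},
\]
so that $\frac{1-q}{1+q}=\frac{1-\lambda}{\sqrt\lambda}$. It follows that
\[
I_*-K_*=2\kappa\frac{1-q}{1+q}-4\kappa\frac{(1-\lambda)(\lambda-q)}{\lambda(1-q)}=-\frac{2\kappa(1-\lambda)}\lambda\,(1-\sqrt\lambda)^2\ne0,
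\]
which contradicts $I_*=K_*$.
\end{proof}

\begin{Rem}
Two questions remain open. We do not know whether (\ref{weylplus}) holds for all degenerate models with $m\ge2$. For $c_-\ge h_-$ the bound (\ref{basic}) no longer makes $X$ small at $z=e^{-\theta}$, and we have not determined the asymptotic behavior of $\mathcal N_-(T)$.
\end{Rem}

\end{document}
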